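# Jellium equals the uniform electron gas: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cotar and Petrache proved that the next-order constants of the Riesz gas (Jellium) and of multimarginal optimal transport (the uniform electron gas) coincide for the interaction $|x|^{-s}$ on $\mathbb R^d$, when $d-2\le s<d$ and $s>0$. We deduce this from two elementary lemmas. We translate a minimizing configuration by a random vector of small macroscopic length, and we correct the resulting density by adding independent points. The argument needs no periodic problem, no screening and no Newton's theorem, and the Coulomb exponent plays no special role. The same lemmas also lead to a self-contained proof that the two asymptotic expansions exist, with the same constant, for all $d\ge1$ and $0<s<d$.

## 1. Introduction

### 1.1. The theorem

Fix $d\ge1$ and $0<s<d$, and put $g(x)=|x|^{-s}$ and $p=1+s/d$. For a configuration $X=(x_1,\dots,x_n)$ of points of $\mathbb R^d$, and for measures $\mu,\nu$, write

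$$
\nu_X=\sum_i\delta_{x_i},\qquad H(X)=\sum_{i\ne j}g(x_i-x_j),\qquad D(\mu,\nu)=\iint g(x-y)\,d\mu(x)\,d\nu(y).
$$

We abbreviate $D(\mu)=D(\mu,\mu)$ and identify a function $f$ with the measure $f\,dx$. The two problems to be compared are

$$
\mathcal E_N(V)=\inf_{X\in(\mathbb R^d)^N}\Big\{H(X)+N\sum_iV(x_i)\Big\},\qquad \mathcal F_N(\rho)=\inf_\gamma\int H\,d\gamma ,
$$

where $\gamma$ ranges over the symmetric probability measures on $(\mathbb R^d)^N$ with all marginals equal to $\rho$. The constants $C_{\rm Jel}$ and $C_{\rm UEG}$ depend only on $s$ and $d$. They are defined by the following expansions.

**The Riesz gas** [PS, Theorem 1]. Suppose $s\ge d-2$. Let $V$ be continuous and tend to $+\infty$ at infinity. Let $\rho_V$ be the probability measure minimizing $I_V(\mu)=D(\mu)+\int V\,d\mu$. Assume that its compact support $\Sigma$ has $C^1$ boundary. Assume also that its density is $C^{0,\beta}$ on $\Sigma$ and comparable there to $\operatorname{dist}(\cdot,\partial\Sigma)^\alpha$, where $0<\beta\le1$ and $0\le\alpha\le 2\beta d/(2d-s)$. Then

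$$
\mathcal E_N(V)=N^2I_V(\rho_V)+C_{\rm Jel}\,N^p\int\rho_V^p+o(N^p).\tag{A}
$$

Such potentials exist. If $\rho$ is the probability density proportional to $(1-|x|)_+$, then $V=(|x|-1)_+-2g*\rho$ has $\rho_V=\rho$, with $\alpha=\beta=1$. Lower semicontinuous potentials are also considered in [PS], with the same constant.

**Optimal transport** [CP1, Theorem 1.1]. For every probability density $\rho\in L^p$,

$$
\mathcal F_N(\rho)=N^2D(\rho)+C_{\rm UEG}\,N^p\int\rho^p+o(N^p).\tag{B}
$$

The following is the Main Theorem of Cotar and Petrache [CP2].

**Theorem 1.** *Let $d\ge3$ and $d-2\le s<d$, or let $d=2$ and $0<s<2$. Then $C_{\rm Jel}=C_{\rm UEG}$.*

### 1.2. Previous proofs

The inequality $C_{\rm Jel}\le C_{\rm UEG}$ is easy. For the converse, one must turn a good configuration into a random configuration with a prescribed density. The natural attempt is to average a crystal over translations. Lewin and Lieb [LL] showed that in the Coulomb case this gives the wrong energy, because of charges created at the boundary.

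Cotar and Petrache [CP2] treat $s>d-2$ by the screening method of [PS], periodization and multipole expansions. They reach $s=d-2$ by a continuity argument in $s$, which uses the Fefferman–Gregg decomposition and the separation of minimizing points.

The simplest proof known to me is due to Lewin, Lieb and Seiringer [LLS2], for $d=3$ and $s=1$. Lauritsen [La] adapted it to the Coulomb kernel in every dimension $d\ge2$. It passes through a third model, periodic Jellium, and has two parts.

1. The uniform gas is compared with periodic Jellium. A periodic configuration, with its dipole moment cancelled, is floated in a thin layer of fluid. Its energy is then shown to converge to the periodic energy.
2. Periodic Jellium is compared with Jellium, using a "Swiss cheese" packing by balls and Newton's theorem.

The first part extends to Riesz kernels. Newton's theorem does not, and for $d-2<s<d$ the second comparison goes back to the screening method; see the survey [Le]. Recently Csirik [Cs] proved the quantum analogue for $d=3$, $s=1$, using periodic ball packings and neutral radial charges.

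### 1.3. What is new

We keep the idea of a compensating fluid from [LLS2]. As in [La], we adjust the fluid so that the total density is exactly the prescribed one.

The new point is to float *the finite minimizer itself*, over a *macroscopic* distance $\varepsilon$, in a dilute fluid that fills the whole sample. At that scale the minimizer need not be periodic. Weak convergence of its empirical measure is enough. This removes the periodic model, the dipole cancellation, the periodic limit and the whole second part above. One argument covers all exponents.

Section 2 is the complete proof of Theorem 1. It uses (A) and (B) only as the definitions of the two constants.

Section 3 is not needed for Theorem 1. It proves the expansions themselves, so that the equality can be established without any result of [PS], [CP1] or [CP2]. To state this we need some notation.

From now on, a *density* is a bounded, nonnegative, compactly supported Borel function. It is *Riemann integrable* if it is continuous almost everywhere; the densities $\rho_V$ in (A) are of this kind. The Jellium energy of a configuration $X$ in a background density $b$ is

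$$
J(X,b)=H(X)-2D(\nu_X,b)+D(b).
$$

The indirect energy of a density $\sigma$ of integer mass $M$ is

$$
U(\sigma)=\inf\big\{\mathbb E H(Y):\ Y\text{ a random }M\text{-point configuration},\ \mathbb E\nu_Y=\sigma\big\}-D(\sigma).
$$

Relabelling the points at random shows that $U(N\rho)=\mathcal F_N(\rho)-N^2D(\rho)$ when $\int\rho=1$.

**Theorem 2.** *Let $d\ge1$ and $0<s<d$. There is a constant $e_*=e_*(s,d)<0$ such that, for every Riemann integrable probability density $\rho$,*

$$
\lim_{N\to\infty}N^{-p}\inf_{X\in(\mathbb R^d)^N}J(X,N\rho)=\lim_{N\to\infty}N^{-p}\,U(N\rho)=e_*\int\rho^p .
$$

*Moreover, (A) holds with constant $e_*$ for every continuous $V$ tending to $+\infty$ for which $\rho_V$ is a Riemann integrable density.*

The limit for $U$ is known from [CP1]. To my knowledge, the statements about $J$ and $\mathcal E_N(V)$ are new for $0<s<d-2$.

## 2. Proof of Theorem 1

We use two classical facts.

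* If $f$ is bounded and compactly supported, then $g*f$ is bounded and continuous.
* If $\mu,\mu'$ are positive, compactly supported measures of finite energy, then $D(\mu-\mu')\ge0$, with equality only if $\mu=\mu'$ [Lk, Theorem 1.15].

Let $\sigma$ be a density of integer mass $M\ge1$. If $\mathbb E\nu_Y=\sigma$, then $\mathbb EJ(Y,\sigma)=\mathbb EH(Y)-D(\sigma)$. Also, $M$ independent points of law $\sigma/M$ have $\mathbb EH=(1-1/M)D(\sigma)$. Hence

$$
\inf_{X\in(\mathbb R^d)^M}J(X,\sigma)\le U(\sigma)\le0.\tag{1}
$$

**Lemma 3 (floating a configuration).** *Let $X$ be a configuration, $b$ a density and $\chi$ a continuous probability density. Put $b_a=b(\cdot-a)$ and $r=(\nu_X-b)*\chi$. If $\sigma$ is a density of integer mass and*

$$
\sigma\ge b_a+r\qquad\text{for all }a\in\operatorname{supp}\chi,
$$

*then $U(\sigma)\le J(X,b)$.*

*Proof.* Let $X$ have $n$ points, and put $w=\sigma-r$. The function $f_a=w-b_a$ is nonnegative for $a\in\operatorname{supp}\chi$. Its mass is $m=\int\sigma-n$, which is therefore a nonnegative integer independent of $a$.

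Draw $a$ with law $\chi$. Given $a$, let $Y$ consist of the translated configuration $X+a$ together with $m$ independent points of law $f_a/m$ (none if $m=0$). Then

$$
\mathbb E\nu_Y=\nu_X*\chi+w-b*\chi=r+w=\sigma .
$$

Given $a$, the added points have expected mutual energy at most $D(f_a)$. By translation invariance,

$$
\begin{aligned}
\mathbb E[H(Y)\mid a]&\le H(X)+2D(\nu_{X+a},\,w-b_a)+D(w-b_a)\\
&=J(X,b)+2D(\nu_{X+a}-b_a,\,w)+D(w).
\end{aligned}
$$

The average of $\nu_{X+a}-b_a$ over $a$ is $r$. Therefore

$$
\mathbb EH(Y)\le J(X,b)+2D(r,w)+D(w)=J(X,b)+D(\sigma)-D(r),
$$

and $D(r)\ge0$. ∎

Let $B_\varepsilon$ be the open ball of radius $\varepsilon$ about the origin. For a density $b$, put

$$
b^\varepsilon(x)=\sup_{a\in B_\varepsilon}b(x-a).
$$

This function is lower semicontinuous, so it is again a density. If $b$ is Riemann integrable, then $b^\varepsilon\to b$ almost everywhere as $\varepsilon\to0$.

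**Lemma 4 (a little extra density suffices).** *Let $K\subset\mathbb R^d$ be compact and nonempty, let $\varepsilon>0$, and let $b,\sigma$ be densities with*

$$
\sigma\ge b^\varepsilon+\varepsilon\mathbf 1_{K+B_\varepsilon}.
$$

*Let $N'$ be the least real number $\ge N$ for which $N'\sigma$ has integer mass, so that $N'/N\to1$. Then for all large $N$, every configuration $X$ of at most $N$ points of $K$ satisfies*

$$
U(N'\sigma)\le J(X,Nb).
$$

*Proof.* Suppose not. Then along a subsequence there are such configurations $X_N$ with

$$
J(X_N,Nb)<U(N'\sigma)\le0.
$$

Passing to a further subsequence, $\mu_N=\nu_{X_N}/N$ converges weakly to a measure $\mu$ on $K$. For every $\Lambda>0$,

$$
0\ge N^{-2}J(X_N,Nb)\ge\iint\min\{g(x-y),\Lambda\}\,d\mu_N(x)\,d\mu_N(y)-\frac{\Lambda}{N}-2D(\mu_N,b)+D(b).
$$

Let $N\to\infty$ and then $\Lambda\to\infty$. We get $D(\mu)<\infty$ and $D(\mu-b)\le0$, so $\mu=b$.

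Fix a continuous probability density $\chi$ supported in $B_\varepsilon$. The functions $(\mu_N-b)*\chi$ vanish outside $K+B_\varepsilon$, are equicontinuous, and tend to $0$ pointwise. So they tend to $0$ uniformly. For large $N$ and all $a\in B_\varepsilon$, it follows that

$$
Nb_a+(\nu_{X_N}-Nb)*\chi\le Nb^\varepsilon+N\varepsilon\mathbf 1_{K+B_\varepsilon}\le N'\sigma .
$$

Lemma 3 now gives $U(N'\sigma)\le J(X_N,Nb)$, a contradiction. ∎

**Proof of Theorem 1.** Take $V$ as in (A) and write $\rho=\rho_V$. Put $\zeta=2g*\rho+V-c$, with the constant $c$ chosen so that $\int\zeta\rho=0$. The first variation of $I_V$ at $\rho$ gives $\int\zeta\rho'\ge0$ for every probability density $\rho'$. Since $\zeta$ is continuous, $\zeta\ge0$. Expanding the definitions gives the usual splitting formula

$$
H(X)+N\sum_iV(x_i)=N^2I_V(\rho)+J(X,N\rho)+N\sum_i\zeta(x_i).
$$

The left side is lower semicontinuous and coercive, so it has a minimizer $X_N$. For a lower bound on the minimum we drop the $\zeta$ term. For an upper bound we average over a random configuration $Y$ with $\mathbb E\nu_Y=N\rho$. This gives

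$$
J(X_N,N\rho)\le\mathcal E_N(V)-N^2I_V(\rho)\le U(N\rho).\tag{2}
$$

The second inequality shows that $C_{\rm Jel}\le C_{\rm UEG}$.

For the converse, note that each point $x_i$ of $X_N$ minimizes $x\mapsto2\sum_{j\ne i}g(x-x_j)+NV(x)$. Comparing with the $\rho$-average of this function, we find

$$
V(x_i)\le2\|g*\rho\|_\infty+\int V\rho .
$$

So all the $X_N$ lie in one compact set $K$. Put $\sigma_\varepsilon=\rho^\varepsilon+\varepsilon\mathbf 1_{K+B_\varepsilon}$. By Lemma 4 and (2), for large $N$,

$$
U(N'\sigma_\varepsilon)\le\mathcal E_N(V)-N^2I_V(\rho).
$$

Divide by $N^p$ and let $N\to\infty$. On the right use (A). On the left use (B), with marginal $\sigma_\varepsilon/\int\sigma_\varepsilon$ and $N'\int\sigma_\varepsilon$ points. The result is

$$
C_{\rm UEG}\int\sigma_\varepsilon^p\le C_{\rm Jel}\int\rho^p .
$$

As $\varepsilon\to0$, $\int\sigma_\varepsilon^p\to\int\rho^p$ by dominated convergence. Hence $C_{\rm UEG}\le C_{\rm Jel}$. ∎

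## 3. Existence of the expansions: proof of Theorem 2

This section uses neither (A) nor (B). Lemmas 3 and 4 hold for all $0<s<d$. So does (2), for every $V$ as in Theorem 2. By (1) and (2), it suffices to prove

$$
\limsup_{N\to\infty}N^{-p}U(N\rho)\le e_*\int\rho^p\le\liminf_{N\to\infty}N^{-p}\inf_XJ(X,N\rho).\tag{3}
$$

Below, $C$ denotes constants depending only on $s$, $d$ and $\|\rho\|_\infty$. Constants $C_\delta$ may also depend on a parameter $\delta$.

### 3.1. Stability

We begin with a standard estimate; compare [LLS2, Lemma 1]. Write

$$
g=\int_0^\infty g_t\,d\omega(t),\qquad g_t(x)=e^{-t|x|},\qquad d\omega(t)=\frac{t^{s-1}\,dt}{\Gamma(s)} .
$$

Each $g_t$ is positive definite, because

$$
g_t(x)=\int e^{ik\cdot x}P_t(k)\,dk,\qquad P_t(k)=\frac{c_d\,t}{(t^2+|k|^2)^{(d+1)/2}},
$$

where $P_t>0$ is the Poisson kernel.

Let $J_v$ and $D_v$ denote $J$ and $D$ with $g$ replaced by an even kernel $v$. We only need to consider configurations of distinct points, since otherwise $J=+\infty$. The three terms of $J$ are then finite, so Tonelli's theorem applies to any decomposition of $g$ into nonnegative kernels.

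If $v\ge0$ is bounded, continuous and integrable, and $X$ has $n$ points, then

$$
J_v(X,b)=D_v(\nu_X-b)-n\,v(0),\qquad J_v(X,b)\ge-2n\|b\|_\infty\int v .\tag{4}
$$

Suppose that $n\le N$ and $b\le N\rho$. For $v=g_t$, use the identity in (4) when $t\le N^{1/d}$, and the inequality when $t>N^{1/d}$. Since $\int g_t=Ct^{-d}$, integration in $t$ gives

$$
J(X,b)\ge\int_0^{N^{1/d}}D_{g_t}(\nu_X-b)\,d\omega(t)-CN^p\ge-CN^p.\tag{5}
$$

### 3.2. The upper bound, and the lower bound in a cube

Let $Q=[-\frac12,\frac12]^d$, and define

$$
u_n=n^{-p}\,U(n\mathbf 1_Q),\qquad e_*=\inf_{n\ge1}u_n .
$$

By (1) and (5), $e_*$ is finite. Also $e_*\le u_1=-D(\mathbf 1_Q)<0$. By scaling, if $K$ is a cube and $m|K|=n$ is a positive integer, then

$$
U(m\mathbf 1_K)=u_n\,m^p|K|\ge e_*\,m^p|K|.\tag{6}
$$

The upper bound is the subadditivity argument of [LLS1] and [CP1]. Taking the union of two independent random configurations shows that $U(\sigma+\sigma')\le U(\sigma)+U(\sigma')$ for densities of integer mass.

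Fix $n$ and a step function $\sum_km_k\mathbf 1_{Q_k}\le\rho$, with finitely many disjoint cubes $Q_k$ and all $m_k>0$. Pack each $Q_k$ with disjoint cubes of volume $n/(Nm_k)$, leaving a volume $o(1)$ uncovered as $N\to\infty$. Give each of these small cubes the density $Nm_k$, which has mass $n$. What remains of $N\rho$ is a density of integer mass, and so has $U\le0$. By subadditivity and (6),

$$
\limsup_{N\to\infty}N^{-p}U(N\rho)\le u_n\sum_km_k^p|Q_k| .
$$

Since $\rho$ is Riemann integrable, optimizing over $n$ and the step function proves the first inequality in (3).

Next let $K$ be a closed cube and $b\le m\mathbf 1_K$ a density. Apply Lemma 4 with $\sigma=(m+\varepsilon)\mathbf 1_{K+[-\varepsilon,\varepsilon]^d}$, use (6), and let $\varepsilon\to0$. This gives

$$
\liminf_{N\to\infty}N^{-p}\inf\big\{J(X,Nb):\ X\text{ has at most }N\text{ points, all in }K\big\}\ge e_*\,m^p|K|.\tag{7}
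$$

*Remark.* Take $\rho=b=\mathbf 1_Q$ and dilate by $N^{1/d}$. Then (1), (7) and the upper bound already show that, in a cube of volume $N$, the energies per particle of Jellium and of the uniform electron gas both converge to $e_*$. This is the thermodynamic form of the equality considered in [LLS2] and [La], here for all $0<s<d$.

### 3.3. The lower bound in general

We reduce to (7) by the sliding localization of Conlon, Lieb and Yau [CLY]. We average over many length scales, in the spirit of Fefferman [F].

Let $X_N$ be an $N$-point configuration minimizing $J(\cdot,N\rho)$ to within $1$, and put $q=\nu_{X_N}-N\rho$. By (1) and the upper bound, $J(X_N,N\rho)\le0$ for large $N$. Then (5) gives

$$
\int_0^{N^{1/d}}D_{g_t}(q)\,d\omega(t)\le CN^p.\tag{8}
$$

Fix $\delta\in(0,1)$ and a smooth function $0\le\theta\le1$ supported in $Q$, with $\int\theta^2=1-\delta$. Put

$$
h(x)=\int\theta(x+u)\theta(u)\,du=\int e^{i\xi\cdot x}\psi(\xi)\,d\xi,\qquad h_\lambda(x)=h(\lambda x).
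$$

The function $h$ is even and Lipschitz, and $0\le h\le h(0)=1-\delta$. The function $\psi$ is a positive multiple of $|\hat\theta|^2$. It is therefore a nonnegative Schwartz function, and $\int\psi=1-\delta$. Finally, fix $T>1$ and let $\lambda\in[T,T^2]$.

**Step 1: cutting off the kernel.** We claim that for large $N$, uniformly in $\lambda$,

$$
J(X_N,N\rho)\ge J_{gh_\lambda}(X_N,N\rho)-C\delta N^p-C_\delta\,\lambda^sD_{g_\lambda}(q).\tag{9}
$$

We have $J-J_{gh_\lambda}=\int J_{v_t}\,d\omega(t)$, where $v_t=g_t(1-h_\lambda)\ge0$ and $v_t(0)=\delta$. With $\hat q(k)=\int e^{-ik\cdot x}dq(x)$,

$$
D_{v_t}(q)=\int(P_t-R_t)\,|\hat q|^2\,dk,\qquad R_t(k)=\int P_t(k-\lambda\xi)\,\psi(\xi)\,d\xi .
$$

Since $\int\psi<1$, we can choose $A=A_\delta$ such that $\int(1+|\xi|/A)^{d+1}\psi(\xi)\,d\xi\le1$. The triangle inequality in $\mathbb R^{d+1}$ gives

$$
P_t(k-\lambda\xi)\le(1+\lambda|\xi|/t)^{d+1}P_t(k).
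$$

So for $t\ge A\lambda$ we have $R_t\le P_t$, and hence $D_{v_t}(q)\ge0$.

For $t<A\lambda$, the bound $\psi\le C_\delta P_1$ gives

$$
R_t\le C_\delta\,P_t*P_\lambda=C_\delta P_{t+\lambda}\le C_\delta(A+1)P_\lambda .
$$

Hence $D_{v_t}(q)\ge-C_\delta D_{g_\lambda}(q)$ for these $t$. By the identity in (4),

$$
\int_0^{N^{1/d}}J_{v_t}(X_N,N\rho)\,d\omega(t)\ge-C_\delta\,\lambda^sD_{g_\lambda}(q)-C\delta N^p .
$$

For $t>N^{1/d}$ and $N$ large, the Lipschitz bound on $h$ gives

$$
\int v_t\le\int e^{-t|x|}\big(\delta+C_\delta T^2|x|\big)\,dx\le C\delta\,t^{-d}.
$$

By the inequality in (4), these $t$ contribute at least $-C\delta N^p$. This proves (9).

**Step 2: random thinning.** For $z\in\mathbb R^d$ put $\theta_z(x)=\theta(\lambda(x-z))$, so that

$$
h_\lambda(x-y)=\lambda^d\int\theta_z(x)\theta_z(y)\,dz.
$$

Form $X_N^z$ by keeping each point $x_i$ of $X_N$ independently with probability $\theta_z(x_i)$. A pair $i\ne j$ survives with probability $\theta_z(x_i)\theta_z(x_j)$. Comparing the three terms of $J$ one by one, we obtain

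$$
J_{gh_\lambda}(X_N,N\rho)=\lambda^d\int\mathbb E\,J(X_N^z,N\theta_z\rho)\,dz.\tag{10}
$$

The configuration $X_N^z$ lies in the cube $K=z+\lambda^{-1}Q$. Put $\eta=\sqrt d/T$. Then $\theta_z\rho\le\rho^{\eta}(z)\mathbf 1_K$, where $\rho^\eta$ is the local supremum defined before Lemma 4. So for fixed $z$ and $\lambda$, (7) gives

$$
\liminf_{N\to\infty}N^{-p}\lambda^d\,\mathbb E\,J(X_N^z,N\theta_z\rho)\ge e_*\,\big(\rho^\eta(z)\big)^p.\tag{11}
$$

By (5), the quantity under the $\liminf$ is at least $-CT^{2d}$. It is nonnegative when $\operatorname{dist}(z,\operatorname{supp}\rho)>\eta$, because the background then vanishes. Thus Fatou's lemma applies in the variables $(z,\lambda)$.

**Step 3: averaging over scales.** Average (9) against the probability measure $d\lambda/(\lambda\log T)$ on $[T,T^2]$. Once $N^{1/d}\ge T^2$, (8) shows that the average of $\lambda^sD_{g_\lambda}(q)$ is at most $CN^p/\log T$. By (10), (11) and Fatou's lemma,

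$$
\liminf_{N\to\infty}N^{-p}J(X_N,N\rho)\ge e_*\int(\rho^{\eta})^p-C\delta-\frac{C_\delta}{\log T}.
$$

Let $T\to\infty$, so that $\eta\to0$, and then let $\delta\to0$. This proves the second inequality in (3), and with it Theorem 2. ∎
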